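\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\L{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The maximum principle and complete curves]
{The maximum principle and complete curves in projectivised strata of holomorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mullane's theorem that a projectivised stratum $\PP\HH_g(\mu)$ of holomorphic differentials, with $\mu=(m_1,\ldots,m_n)$, can contain a complete curve only if
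\[
\kappa_\mu:=\sum_{i=1}^n\frac{m_i(m_i+2)}{m_i+1}>12.
\]
Strictness is obtained by minimising the Hodge norm of a single integral cohomology class. This replaces the second Fujita decomposition and the theory of fibred surfaces of maximal unitary rank, and it works in the same way in every genus.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g\geq2$ and positive integers $\mu=(m_1,\ldots,m_n)$ with sum $2g-2$. A point of the projectivised stratum $\PP\HH_g(\mu)$ is a smooth complex curve $C$ of genus $g$ with distinct labelled points $p_1,\ldots,p_n$ and a line in $H^0(C,K_C)$ spanned by a differential with divisor $\sum_i m_ip_i$.

Gendron~\cite{Gendron} ruled out complete curves in the strata before projectivisation, and Chen~\cite{ChenAffineGeometry} ruled them out in projectivised strictly meromorphic strata. The corresponding question for $\PP\HH_g(\mu)$ is discussed in~\cite[Section~6.2]{ChenYu}. Mullane recently found an obstruction in terms of
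\begin{equation}\label{eq:kappa}
\kappa_\mu:=\sum_{i=1}^n\frac{m_i(m_i+2)}{m_i+1}
=2g-2+\sum_{i=1}^n\frac{m_i}{m_i+1}.
\end{equation}
The purpose of this note is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem~1.1]{Mullane}}]\label{thm:main}
A stratum $\PP\HH_g(\mu)$ containing a complete curve satisfies
\[
\kappa_\mu>12.
\]
Hence every complete subvariety of a stratum with $\kappa_\mu\leq12$ has dimension zero.
\end{theorem}

The strata concerned are the following.

\begin{corollary}[{\cite[Corollary~1.2]{Mullane}}]\label{cor:strata}
Every complete subvariety of $\PP\HH_g(\mu)$ has dimension zero if $g\leq5$, or if $g=6$ and $\mu$ is one of
\[
(10),\ (9,1),\ (8,2),\ (7,3),\ (6,4),\ (5,5),\ (8,1,1).
\]
\end{corollary}

The starting point is the same as in~\cite{Mullane}. A complete curve in the stratum gives a smooth family over a compact curve $B$, with Hodge bundle $\E$ and tautological line $\L\subset\E$, and $12\deg\E=\kappa_\mu\deg\L$. The theorem then follows from the two inequalities
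\[
\deg\E\geq0,\qquad \deg\L<\deg\E.
\]
In~\cite{Mullane} the weak inequalities are deduced from Fujita's semipositivity theorem~\cite{Fujita}. Equality of the degrees is excluded there by a separate lemma that $\deg\L>0$, the semistability of nef bundles of degree zero, the second Fujita decomposition~\cite{FujitaSecond,CataneseDettweiler}, and finally a theorem of Stoppino. That theorem, as quoted in~\cite[proof of Theorem~4.2]{Mullane}, says that no Kodaira fibration of genus $g\geq4$ has unitary rank $g-1$.

We use none of these results. A direct curvature computation gives the weak inequalities. It also shows that if $\deg\L=\deg\E$, then the orthogonal complement of $\L$ in $\E$ is locally constant. The Hodge structure then depends on one holomorphic function $\tau$ from the universal cover of $B$ to the upper half-plane, and a suitable integral class has squared Hodge norm
\[
\text{constant}+\frac{1}{2\im\tau}.
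\]
Since the class is integral and $B$ is compact, this norm attains a minimum. So $\im\tau$ attains a maximum, $\tau$ is constant, and the family is constant by the Torelli theorem. Apart from textbook facts about families of curves and connections, the proof quotes only the Noether formula and the Torelli theorem.

Several ingredients are borrowed. The idea of comparing $\deg\L$ with $\deg\E$ is Mullane's, and the relation between them comes from Chen~\cite[Proposition~2.1]{ChenTautological}. The curvature computation is a special case of that of Griffiths~\cite{Griffiths}. Both it and its equality case are classical, and they underlie Fujita's theorems. We prove the relation and the curvature formula in full. The step specific to this note is Proposition~\ref{prop:maximum}. It adapts the classical shortest-vector proof that a complete family of smooth elliptic curves is isotrivial. In strata, Gendron~\cite{Gendron} applied the maximum principle in a similar way to shortest saddle connections.

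\medskip
\noindent\textbf{AI disclosure.} This note was written by an AI system.

\section{The family over a complete curve}\label{sec:family}

Suppose that $\PP\HH_g(\mu)$ contains an integral complete curve $Z$. Adding a level-three structure gives a finite cover of the stratum which is a fine moduli space. Let $B$ be the normalisation of an irreducible curve lying over $Z$ in this cover. Then $B$ is a connected smooth projective curve with a nonconstant map to the stratum. It carries a smooth family $f:X\longrightarrow B$ with fibres $C_b$, disjoint sections $\sigma_1,\ldots,\sigma_n$, and a line subbundle
\[
\L\subset\E:=f_*\omega_f
\]
such that the nonzero elements of $\L_b$ have divisor $\sum_i m_i\sigma_i(b)$. Put
\[
\lambda_B:=\deg\E,\qquad \eta_B:=\deg\L.
\]

\begin{proposition}\label{prop:relation}
These degrees satisfy $12\lambda_B=\kappa_\mu\eta_B$.
\end{proposition}

\begin{proof}
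The evaluation map $f^*\L\longrightarrow\omega_f$ has divisor $\sum_i m_i\sigma_i$, so
\[
K_f=f^*c_1(\L)+\sum_i m_i\sigma_i,
\]
where $K_f=c_1(\omega_f)$. Intersecting with $\sigma_i$ and using the adjunction formula $\sigma_i^2=-K_f\cdot\sigma_i$ gives $K_f\cdot\sigma_i=\eta_B/(m_i+1)$. Intersecting with $K_f$ then gives
\[
K_f^2=(2g-2)\eta_B+\sum_i\frac{m_i}{m_i+1}\,\eta_B=\kappa_\mu\eta_B.
\]
For a smooth family, the Noether formula states that $K_f^2=12\lambda_B$~\cite[Theorem~5.10]{Mumford}.
\end{proof}

\section{The curvature inequality}

Let $H$ be the flat bundle on $B$ with fibres $H^1(C_b,\CC)$. We call a subbundle \emph{parallel} if it is constant in local flat trivialisations. The Hodge bundle $\E$ is a holomorphic subbundle of $H$~\cite[Chapter~10]{Voisin}. The flat Hermitian form
\[
\langle x,y\rangle=i\int_{C_b}x\wedge\bar y
\]
is positive definite on $\E$ and negative definite on $\overline{\E}$, and the decomposition $H=\E\oplus\overline{\E}$ is orthogonal. We write $x^{1,0}$ for the component of $x$ in $\E$, and $\|x\|^2=\langle x,x\rangle$ for $x\in\E$.

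The next lemma will be used for $\F=0$ and $\F=\L$.

\begin{lemma}\label{lem:curvature}
Let $\F\subset\E$ be a holomorphic subbundle with orthogonal complement $\U$ in $\E$. Then $\deg\F\leq\deg\E$, and if equality holds then $\U$ is parallel.
\end{lemma}

\begin{proof}
Trivialise $H$ flatly over a disc with coordinate $t$, and write $\partial=\partial/\partial t$ and $\bar\partial=\partial/\partial\bar t$. Let $u_1,\ldots,u_r$ be a smooth orthonormal frame of $\U$. As $\E$ is holomorphic, $\bar\partial u_j$ lies in $\E=\U\oplus\F$. For every holomorphic section $s$ of $\F$ we have $\langle\partial u_j,s\rangle=\partial\langle u_j,s\rangle=0$, so $\partial u_j$ lies in $\U\oplus\overline{\E}$. Thus
\begin{equation}\label{eq:frame}
\bar\partial u_j=x_j+\sum_k a_{jk}u_k,\qquad
\partial u_j=\bar y_j-\sum_k\overline{a_{kj}}\,u_k,
\end{equation}
with $x_j\in\F$ and $y_j\in\E$. The relation between the two sets of coefficients comes from differentiating $\langle u_j,u_k\rangle=\delta_{jk}$.

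Projecting the flat connection to $\U$ gives a connection whose matrix has trace $\theta=\sum_j\langle du_j,u_j\rangle$. Its first Chern form is
\begin{align*}
\frac{i}{2\pi}\,d\theta
&=\frac{i}{2\pi}\sum_j\bigl(\langle\bar\partial u_j,\bar\partial u_j\rangle-\langle\partial u_j,\partial u_j\rangle\bigr)\,dt\wedge d\bar t\\
&=\frac{i}{2\pi}\sum_j\bigl(\|x_j\|^2+\|y_j\|^2\bigr)\,dt\wedge d\bar t,
\end{align*}
because the terms $|a_{jk}|^2$ cancel and $\langle\bar y_j,\bar y_j\rangle=-\|y_j\|^2$. This form is nonnegative, and its integral over $B$ is $\deg\U=\deg\E-\deg\F$. If the integral is zero, then all $x_j$ and $y_j$ vanish, and~\eqref{eq:frame} shows that $\U$ is parallel.
\end{proof}

\section{The case $\eta_B=\lambda_B$}

We now use the integral lattice in $H$.

\begin{proposition}\label{prop:maximum}
If the orthogonal complement $\U$ of $\L$ in $\E$ is parallel, then so are $\L$ and $\E$.
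\end{proposition}

\begin{proof}
Over the universal cover $\widetilde B$, identify the fibres of $H$ with one vector space. By assumption $\U$ becomes a fixed subspace $U$. Hence the plane
\[
V:=(U\oplus\overline U)^\perp=\L_t\oplus\overline{\L_t}
\]
does not depend on $t\in\widetilde B$. The integral classes span the cohomology, so some integral class $\gamma$ lies outside $U\oplus\overline U$. Write
\[
\gamma=u+\bar u+\beta,
\]
where $u\in U$ and $\beta\in V$ is real and nonzero. The cup product is nondegenerate on $V$, so there is a real $\alpha\in V$ with $\int\alpha\wedge\beta=1$.

Since $\langle\beta,\beta\rangle=0$, the line $\L_t$ does not contain $\beta$. It is therefore spanned by $\omega_t=\alpha+\tau(t)\beta$ for a holomorphic function $\tau$ on $\widetilde B$, and
\[
\|\omega_t\|^2=2\im\tau(t)>0,\qquad
\beta=\frac{\omega_t-\bar\omega_t}{2i\im\tau(t)}.
\]
Thus $\gamma^{1,0}_t=u+\omega_t/(2i\im\tau(t))$, which gives
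\begin{equation}\label{eq:norm}
\|\gamma^{1,0}_t\|^2=\langle u,u\rangle+\frac{1}{2\im\tau(t)}.
\end{equation}

We claim that the left side attains a minimum on $\widetilde B$. Let $H_\RR\longrightarrow B$ be the bundle of real classes. The integral classes form a closed subset of its total space and a covering space of $B$. The parallel transports of $\gamma$ make up one connected component $\Gamma$ of this covering space, so $\Gamma$ is closed in $H_\RR$. The function $x\mapsto\|x^{1,0}\|$ is a continuous fibrewise norm on $H_\RR$, and its sublevel sets are compact because $B$ is compact. It therefore attains a minimum on $\Gamma$. As $\widetilde B$ maps onto $\Gamma$, the claim follows.

In~\eqref{eq:norm} the term $\langle u,u\rangle$ is constant. Hence the harmonic function $\im\tau$ attains a maximum on $\widetilde B$, and $\tau$ is constant. So $\L$ and $\E=\L\oplus\U$ are parallel.
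\end{proof}

We need the Torelli theorem in its usual precise form~\cite[Theorem~12.1]{Milne}: if $C$ and $C'$ are smooth projective curves of genus $g\geq2$, then every isomorphism $H^1(C,\ZZ)\longrightarrow H^1(C',\ZZ)$ preserving the cup product and the Hodge decomposition equals $\pm\varphi^*$ for an isomorphism $\varphi:C'\longrightarrow C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the family of Section~\ref{sec:family}. Lemma~\ref{lem:curvature} gives $\lambda_B\geq0$ and $\eta_B\leq\lambda_B$.

Suppose that $\eta_B=\lambda_B$. Then $\L$ and $\E$ are parallel by Lemma~\ref{lem:curvature} and Proposition~\ref{prop:maximum}. Applying the Torelli theorem to parallel transport shows that all the pairs $(C_b,\L_b)$ are isomorphic. The zeros can be labelled in only finitely many ways, so $B$ has finite image in the stratum. This is a contradiction.

Therefore $\eta_B<\lambda_B$. As $\kappa_\mu>0$, Proposition~\ref{prop:relation} gives
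\[
12\lambda_B=\kappa_\mu\eta_B<\kappa_\mu\lambda_B.
\]
Together with $\lambda_B\geq0$, this forces $\kappa_\mu>12$.

For the last assertion, the stratum is quasi-projective. A complete subvariety of positive dimension is thus projective and contains a complete curve.
\end{proof}

Proposition~\ref{prop:maximum} fails over a noncompact base. The nonisotrivial genus three family $y^4=x(x-1)(x-t)$ has a parallel subbundle of rank two in its Hodge bundle, see~\cite{Moeller}.

\section{Numerical consequences}

We finish by listing the signatures with $\kappa_\mu\leq12$.

\begin{proof}[Proof of Corollary~\ref{cor:strata}]
Since $0<m/(m+1)\leq m/2$ for $m\geq1$, formula~\eqref{eq:kappa} gives
\[
2g-2<\kappa_\mu\leq3g-3.
\]
So $\kappa_\mu\leq12$ always holds for $g\leq5$ and never holds for $g\geq7$.

For $g=6$ the condition is $\sum_i m_i/(m_i+1)\leq2$. It holds if $n\leq2$. It fails if $n\geq4$, because each term is at least $1/2$ and $\mu\neq(1,1,1,1)$. If $n=3$, it says that the three integers $m_i+1\geq2$, which sum to $13$, have reciprocals summing to at least one. Up to order, the triples with the latter property are $(2,2,c)$, $(2,3,c)$ with $c\leq6$, $(2,4,4)$ and $(3,3,3)$. Only $(2,2,9)$ has sum $13$, and it corresponds to $\mu=(8,1,1)$. Now apply Theorem~\ref{thm:main}.
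\end{proof}

\end{document}
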